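# A short proof of the Bruin–Melbourne–Terhesiu theorem on sharp polynomial decay of correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin, Melbourne and Terhesiu found the asymptotics of correlations for maps with a Chernov–Markarian–Zhang structure, using Gouëzel's operator renewal theorem. We give a self-contained elementary proof of their theorem, in both its one-sided and its two-sided form. Mixing without a rate yields a scalar convolution inequality for mean-zero functions, which is solved by a geometric series. Applying the resulting bound to one explicit function gives the leading term and the sharp error. The conclusions are slightly stronger than the original ones.

## 1. Setting and result

We write $A\ll B$ if $A\le CB$, where $C$ depends only on the dynamical system and the fixed parameters $\theta,\beta$. The $L^p$ norm is $|\cdot|_p$. For sequences, $(a*b)_n=\sum_{j=0}^na_jb_{n-j}$.

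**The tower.** Let $F$ be a full-branch Gibbs–Markov map of a probability space $(Y,m)$. This means the following.

- $F$ preserves $m$, and maps each element of an at most countable partition $\alpha$ onto $Y$ by a measurable bijection.
- The separation time $s(y,y')$, the least $n\ge0$ such that $F^ny$ and $F^ny'$ lie in different elements of $\alpha$, is finite for $y\ne y'$.
- For some $\theta\in(0,1)$, the function $\xi=dm/(dm\circ F)$ satisfies $|\log\xi(y)-\log\xi(y')|\ll\theta^{s(y,y')}$ for $y,y'\in a\in\alpha$.

A *$j$-cylinder* is a set $[a_0\dots a_{j-1}]=\bigcap_{i<j}F^{-i}a_i$. Every cylinder has positive measure.

Let $\varphi:Y\to\mathbb Z^+$ be constant on the elements of $\alpha$, and assume that
$$m(\varphi>n)\ll n^{-\beta}\qquad\text{for some }\beta>1.$$
The tower is $\Delta=\{(y,\ell):0\le\ell<\varphi(y)\}$. The tower map is $T(y,\ell)=(y,\ell+1)$, where $(y,\varphi(y))$ is identified with $(Fy,0)$. It preserves the probability $\nu=(m\times\text{counting})/\bar\varphi$, where $\bar\varphi=\int\varphi\,dm$.

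A *cell* is a set $a\times\{\ell\}\subset\Delta$ with $a\in\alpha$. We write $\Delta_n$ for level $n$, and $\Delta_{<n}$, $\Delta_{\ge n}$ for the corresponding unions of levels.

**One-sided systems.** Let $f$ be a mixing measure-preserving map of a probability space $(M,\mu)$. Suppose that $Y\subset X\subset M$ and $F=f^\varphi$, and put $\pi(y,\ell)=f^\ell y$. We assume:

- **(A)** $\pi_*\nu=\mu$.
- **(B)** $\mathcal X=\pi^{-1}X$ is a union of cells.

Let $\sigma(a)\ge1$ be the number of cells of $\mathcal X$ above $a$, and regard $\sigma$ as a function on $Y$. For $v:M\to\mathbb R$ set
$$\|v\|_{\mathcal H}=|v|_\infty+\sup_{y\ne y'}\ \sup_{0\le\ell<\varphi(y)}\frac{|v(f^\ell y)-v(f^\ell y')|}{\theta^{s(y,y')}}.$$
Let $\mathcal H(M)$ be the space where this norm is finite, and $\mathcal H(X)$ the subspace of functions vanishing off $X$. Using a single $\theta$ throughout loses nothing, since $\theta$ may be increased.

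**Two-sided systems.** Here the subset of $X$ is instead a bounded metric space $\hat Y$, with a probability $\hat m$ preserved by $\hat F=f^\varphi$. There is a measure-preserving semiconjugacy from $(\hat Y,\hat F)$ to $(Y,F)$. Through it we lift sets and functions, including $s$ and $\varphi$, without changing notation. We assume
$$\operatorname{dist}(\hat F^jy,\hat F^jy')\ll\theta^j+\theta^{s(y,y')-j}.\tag{1}$$
The tower $(\hat\Delta,\hat T,\hat\nu)$ over $\hat F$ projects onto $(\Delta,T,\nu)$. Conditions (A) and (B) now read: $\pi_*\hat\nu=\mu$, and $\pi^{-1}X$ is the lift of a union of cells $\mathcal X\subset\Delta$. In the definition of $\|v\|_{\mathcal H}$, the points $y,y'$ lie in $\hat Y$ and the denominator is $\operatorname{dist}(y,y')+\theta^{s(y,y')}$.

**Relation to [BMT].** Every one-sided or two-sided Chernov–Markarian–Zhang structure of [BMT, §2 and §7.1] is such a system, with the same $\sigma$. There $\varphi=\sum_{j<\sigma}h\circ f_X^j$, where $f_X=f^h$ is the first return map to $X$, and each summand is constant on partition elements. The visits to $X$ before time $\varphi$ occur exactly at the $\sigma$ times $\sum_{j<i}h\circ f_X^j$, $0\le i<\sigma$. This gives (B), and (A) is part of their set-up.

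**The result.** Write $\mu(v)=\int v\,d\mu$ and
$$\rho_{v,w}(n)=\int v\cdot w\circ f^n\,d\mu-\mu(v)\mu(w).$$
Put $p_0=1$, $p_n=n^{-\beta}$, and
$$q_n=\nu(\Delta_n)=\bar\varphi^{-1}m(\varphi>n),\qquad r_n=\nu(\Delta_{\ge n})=\sum_{j\ge n}q_j,$$
$$\sigma_n=\int_{\{\varphi>n\}}\sigma\,dm,\qquad \gamma_n=\sum_{j=0}^np_j\sigma_{n-j},\qquad \zeta_n=n^{-\beta}\sum_{j=1}^nj^{1-\beta}.$$
Thus $\zeta_n$ has order $n^{-\beta}$, $n^{-2}\log n$ or $n^{-2(\beta-1)}$ according as $\beta>2$, $\beta=2$ or $\beta<2$. We use freely the elementary bounds
$$q_n\ll p_n,\qquad p*p\ll p,\qquad p_n+\sigma_n\ll\gamma_n,\qquad p_n+r_n^2\ll\zeta_n.$$

We identify a function on $M$ with its lift by $\pi$. Integrals written without a measure are taken with respect to $\nu$, or $\hat\nu$ in the two-sided case.

**Theorem 1.** *Let $v\in\mathcal H(X)$. In the one-sided case let $w\in L^\infty(M)$ and $\|w\|=|w|_\infty$. In the two-sided case let $w\in\mathcal H(M)$ and $\|w\|=\|w\|_{\mathcal H}$. Then for all $n\ge1$,*
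$$\Big|\rho_{v,w}(n)-\mu(v)\Big(r_n\,\mu(w)-\int_{\Delta_{\ge n}}w\Big)\Big|\ll\|w\|\big(\|v\|_{\mathcal H}\,\gamma_n+|\mu(v)|\,\zeta_n\big).$$

**Corollary 2.** *Let $v,w$ be as in Theorem 1.*

*(a) If $w$ vanishes off $X$, then*
$$\Big|\rho_{v,w}(n)-\bar\varphi^{-1}\sum_{j>n}m(\varphi>j)\,\mu(v)\mu(w)\Big|\ll\|v\|_{\mathcal H}\|w\|(\gamma_n+\zeta_n).$$

*(b) If $\mu(v)=0$, then $|\rho_{v,w}(n)|\ll\|v\|_{\mathcal H}\|w\|\,\gamma_n$.*

*Proof.* Part (b) is immediate. For (a), note that $\bar\varphi^{-1}\sum_{j>n}m(\varphi>j)=r_n-q_n$ and $\nu(\mathcal X\cap\Delta_{\ge n})\le\sigma_n$. ∎

## 2. Previous work, and what is new

Young [Y] proved the upper bound $O(n^{1-\beta})$ by coupling. Sarig [S] and Gouëzel [G] obtained the asymptotics when $F$ is a first return map. Their operator renewal theorem rests on spectral perturbation theory and on Wiener lemmas for operator-valued Fourier series. Bruin and Terhesiu [BT] treated more general return times.

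The one-sided case of Corollary 2 is the main theorem of Bruin, Melbourne and Terhesiu [BMT, Theorem 3.1]. Their proof imports Gouëzel's estimates [BMT, Lemma 4.3] and transfers them to the tower by generating functions. Their two-sided result [BMT, Theorem 7.4] needs in addition a further Wiener lemma, Young's upper bound, and a separate analysis of approximations that are no longer supported in $X$.

Coupling gives related results. Lindvall [L] and Korepanov and Leppänen [KL] prove fast loss of memory, an upper bound akin to part (b). Vaienti and Zhang [VZ] obtain asymptotics for planar time-reversible systems under further hypotheses. Bálint and Komálovics [BK] build on [BMT] and sharpen the tail estimates needed in applications. I know of no other proof of the theorems of [BMT] in their full generality.

**The new proof** has two steps.

1. Cut the iterate of a mean-zero function into levels, and let each level mix for a *fixed* time $k$. Level $\ell$ then contributes with weight $\min(\delta_k,q_\ell)$, where $\delta_k\to0$. For large $k$ these weights have small sum, so a geometric series gives the sharp rate (Proposition 5).
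2. Subtract from $v$ a multiple of the normalised indicator of the points that reach the base within $n$ steps. The image of this indicator at time $n$ is known exactly, and Step 1 applies to the difference (Lemma 6).

The proof uses no renewal theorem, Fourier series, Wiener lemma, spectral theory or coupling, and no previously known rate of mixing. Beyond basic measure theory, it needs only the Arzelà–Ascoli theorem.

**The statement** improves on [BMT] in three ways.

- The asymptotic formula in Theorem 1 needs no condition on the support of $w$.
- The two-sided part (b) holds for all $w\in\mathcal H(M)$, rather than only for $w\in\mathcal H(X)$.
- The two-sided error is $\gamma_n$ rather than $\gamma_{[n/3]}$. This implies the original bound: with $k=[n/3]$, monotonicity of $p_j$ and $\sigma_j$ gives $\gamma_n\le\gamma_k+p_k\sum_{j\le n}\sigma_j\le4\gamma_k$.

The auxiliary tools are standard, and we prove them for completeness. Lemmas 3 and 4 are a Lasota–Yorke inequality and qualitative mixing of the tower (compare [Y]). The summation of convolution powers in Proposition 5 is classical (compare [CNW]), and reducing to a geometric series is in the spirit of Newman's proof of Wiener's lemma [N]. The one-sided approximation in Lemma 7 is of the kind used in [MT, Appendix B] and [BM].

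## 3. Two standard facts

The transfer operator of $T$ satisfies $\int Lg\cdot w=\int g\cdot w\circ T$. It is given by
$$Lg(y,\ell)=g(y,\ell-1)\quad(\ell\ge1),\qquad Lg(y,0)=\sum_{a\in\alpha}\xi(y_a)\,g(y_a,\varphi(a)-1),$$
where $y_a$ is the $F$-preimage of $y$ in $a$. Invariance of $\nu$ gives $L1=1$ almost everywhere, hence everywhere by continuity in the metric $\theta^s$.

Let $\tau(y,\ell)=\varphi(y)-\ell$ be the time of the next visit to $\Delta_0$. Let $\psi_k=\sum_{i=1}^k1_{\Delta_0}\circ T^i$ count the visits up to time $k$.

For $g:\Delta\to\mathbb R$, let $Dg$ be the function whose value on each cell is the Lipschitz constant of $g$ on that cell, for the metric $\theta^s$. Put
$$\|g\|_{\rm Lip}=\sup\,(|g|+Dg),\qquad \|g\|_*=\int(|g|+Dg).$$
We call $g$ *Lipschitz* if $\|g\|_{\rm Lip}<\infty$.

**Lemma 3.** *Uniformly in $k\ge0$ and Lipschitz $g$,*
$$\|L^kg\|_*\ll\int(|g|+\theta^{\psi_k}Dg)\le\|g\|_*,\qquad \|L^kg\|_{\rm Lip}\ll\|g\|_{\rm Lip},\tag{2}$$
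$$L|g|+D(Lg)\ll\|g\|_*\quad\text{on }\Delta_0.\tag{3}$$

*Proof.* We have $L^kg(x)=\sum_{T^kz=x}J(z)g(z)$, where $J(z)=\prod_{i<\psi_k(z)}\xi(F^iy)$ for $z=(y,\ell)$.

Let $x,x',x''$ lie in one cell. Their $T^k$-preimages form triples $z,z',z''$ that visit the same cells up to time $k$. In each triple, $s(z',z'')=s(x',x'')+\psi_k(z)$, and likewise for the other pairs. Summing the bound on $\log\xi$ along the orbit gives
$$J(z'')\ll J(z),\qquad |J(z')-J(z'')|\ll J(z)\,\theta^{s(x',x'')}.\tag{4}$$
Moreover,
$$|g(z')|\le(|g|+\theta^{\psi_k}Dg)(z),\qquad |g(z')-g(z'')|\le\theta^{s(x',x'')}(\theta^{\psi_k}Dg)(z).$$
Summing $|J(z')g(z')-J(z'')g(z'')|$ over the triples, we obtain the pointwise inequality
$$D(L^kg)\ll L^k(|g|+\theta^{\psi_k}Dg).$$
Integrating, or taking the supremum, proves (2).

Since $m(a)=\int\xi(y_a)\,dm(y)$, we have $\xi\ll m(a)$ on $a$. On each cell, $\sup|g|\le\inf|g|+Dg$. Hence, on $\Delta_0$,
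$$L(|g|+Dg)\ll\sum_{\text{cells }c}\nu(c)\sup_c\,(|g|+Dg)\le2\|g\|_*.$$
With the pointwise inequality for $k=1$, this proves (3). ∎

The tower may be periodic. Let $d=\gcd\{\varphi(a):a\in\alpha\}$. The $d$ *classes* $\Gamma_i=\{(y,\ell):\ell\equiv i\bmod d\}$ have measure $1/d$ and are permuted cyclically by $T$. Let $\Pi g$ be the function that equals, on each class, the mean of $g$ over that class. Then $\Pi$ commutes with $L$ and with composition by $T$, and it increases none of our norms. If $d=1$, then simply $\Pi g=\int g$.

Put $Q_k=L^k(I-\Pi)$.

**Lemma 4.** *There are numbers $\delta_k\to0$ such that, for all $k$ and all Lipschitz $g$,*
$$\|Q_kg\|_*\ll\min\big(\delta_k\|g\|_{\rm Lip},\ \|g\|_*\big).$$

*Proof.* The bound by $\|g\|_*$ follows from (2).

For the other bound, note that closed balls of $\|\cdot\|_{\rm Lip}$ are compact in $L^1$. Indeed, there are countably many cells and each is separable. So the Arzelà–Ascoli argument extracts a pointwise convergent subsequence, and dominated convergence applies.

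We first show that $|Q_kg|_1\to0$ for each Lipschitz $g$. This sequence decreases to some $\lambda\ge0$. By (2), a subsequence of $Q_kg$ converges in $L^1$ to a Lipschitz function $g_\infty$. Then $\Pi g_\infty=0$, and $|L^tg_\infty|_1=\lambda$ for every $t\ge0$.

Suppose that $\lambda>0$. Then $g_\infty$ takes both signs on some class. By continuity, that class contains two sets of the form $[a_0\dots a_{j-1}]\times\{\ell\}$, with $g_\infty>0$ on one and $g_\infty<0$ on the other. Such a set is mapped onto $\Delta_0$ by $T^t$, where $t=\sum_i\varphi(a_i)-\ell$. The two values of $t$ are congruent modulo $d$, and every large multiple of $d$ is a sum of values of $\varphi$. So by appending symbols we can make the two values equal. Every point of $\Delta_0$ then has $T^t$-preimages at which $g_\infty$ has opposite signs. Hence $|L^tg_\infty|_1<|g_\infty|_1$, a contradiction.

The operators $Q_k$ are uniformly bounded on $L^1$. By compactness, the convergence $|Q_kg|_1\to0$ is therefore uniform on the ball $\|g\|_{\rm Lip}\le1$. For $g$ in this ball and $j=[k/2]$, (2) gives
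$$\|Q_kg\|_*=\|L^{k-j}Q_jg\|_*\ll|Q_jg|_1+\int\theta^{\psi_{k-j}}.$$
The last integral tends to $0$, because $\psi_k\to\infty$ pointwise. ∎

## 4. Mean-zero functions

For Lipschitz $u$ put
$$e_n(u)=\int_{\{\tau>n\}}(|u|+Du).$$
This is the norm of the part of $u$ that has not reached the base by time $n$.

**Proposition 5.** *If $u$ is Lipschitz and $\Pi u=0$, then $\|L^nu\|_*\ll(p*e(u))_n$ for all $n\ge0$.*

*Proof.* Write $b_n=\|L^nu\|_*$ and $e=e(u)$. Decompose
$$L^nu=g_{\ge n}+\sum_{\ell<n}g_\ell,\qquad g_{\ge n}=1_{\Delta_{\ge n}}L^nu,\qquad g_\ell=1_{\Delta_\ell}L^nu.$$
The function $g_{\ge n}$ is $1_{\{\tau>n\}}u$ moved up $n$ levels, so $\|g_{\ge n}\|_*=e_n$. For $\ell<n$ we have $g_\ell(y,\ell)=L^{n-\ell}u(y,0)$. Hence, using (3),
$$\|g_\ell\|_{\rm Lip}\ll b_{n-1-\ell},\qquad \|g_\ell\|_*\le q_\ell\|g_\ell\|_{\rm Lip}.$$
Since $\Pi u=0$, we have $L^{n+k}u=Q_kL^nu$. Applying Lemma 4 to each piece gives
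$$b_{n+k}\le Ce_n+\sum_{\ell<n}C\min(\delta_k,q_\ell)\,b_{n-1-\ell},\tag{5}$$
with $C$ independent of $n$, $k$ and $u$.

As $\sum q_\ell=1$ and $\delta_k\to0$, dominated convergence lets us fix $k$, depending only on the system, such that
$$\sum_{\ell\ge0}C\min(\delta_k,q_\ell)\le\tfrac12.$$
Set $\kappa_j=C\min(\delta_k,q_{j-k-1})$ for $j>k$, and $\kappa_j=0$ for $j\le k$. Then $\sum\kappa_j\le\frac12$ and $\kappa\ll p$.

We have $e_n\ll(p*e)_{n+k}$. For $n<k$, (2) gives $b_n\ll e_0\ll(p*e)_n$. So (5) implies the termwise inequality
$$b\le C'\,p*e+\kappa*b.$$
Iterate it. Because $\kappa_0=0$, the remainder $(\kappa^{*i}*b)_n$ vanishes once $i>n$. Therefore
$$b\le C'\Big(\sum_{i\ge0}\kappa^{*i}\Big)*p*e.$$
If $j_1+\dots+j_i=n$, then some $j_t\ge n/i$. So for $i,n\ge1$,
$$(\kappa^{*i})_n\le i\,2^{1-i}\sup_{j\ge n/i}\kappa_j\ll i^{1+\beta}\,2^{-i}\,n^{-\beta}.$$
Summing over $i$ gives $\sum_{i\ge0}\kappa^{*i}\ll p$. Hence $b\ll p*p*e\ll p*e$. ∎

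## 5. The leading term

Theorem 1 is trivial for $n<d$, since $\gamma_n\ge p_n$. From now on, fix $n\ge d$. Each class contains one of the levels $\Delta_0,\dots,\Delta_{d-1}$, and each of these has measure $1/\bar\varphi$. So $\Pi1_{\Delta_{<n}}\ge1/\bar\varphi$, and we may define
$$G_n=\frac{1_{\Delta_{<n}}}{\Pi1_{\Delta_{<n}}}.$$
When $d=1$, this is just $1_{\Delta_{<n}}/(1-r_n)$.

**Lemma 6.** *(i) We have $\big|G_n-(1+r_n-1_{\Delta_{\ge n}})\big|_1\ll\zeta_n$.*

*(ii) Let $V$ be a Lipschitz function that vanishes off $\mathcal X$, with $\Pi V$ equal to a constant $c$. Then $u=V-c\,G_n\circ T^n$ is Lipschitz, $\Pi u=0$, and*
$$(p*e(u))_n\ll\|V\|_{\rm Lip}\,\gamma_n+|c|\,\zeta_n.$$

*Proof.* (i) The classes meet $\Delta_{\ge n}$ in sets of measure $S_i=\sum_{t\ge0}q_{n+i+td}$, for $0\le i<d$. These numbers add up to $r_n$. Since $q$ is nonincreasing, they all lie in $[S_0-q_n,S_0]$. Thus $\Pi1_{\Delta_{<n}}=1-r_n+O(q_n)$. This function is bounded below by $1/\bar\varphi$, so
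$$G_n=(1+r_n)(1-1_{\Delta_{\ge n}})+O(q_n+r_n^2).$$
It remains to note that $|r_n1_{\Delta_{\ge n}}|_1=r_n^2$ and $q_n+r_n^2\ll\zeta_n$.

(ii) Since $\Pi G_n=1$, we have $\Pi u=0$. Since $V$ vanishes off $\mathcal X$ and $\tau\le\varphi$, we have $e_j(V)\le\|V\|_{\rm Lip}\,\sigma_j$. This gives the term $\|V\|_{\rm Lip}\,\gamma_n$.

Next, $T^{-j}\Delta_{\ge j}=\{\tau>j\}$ for every $j$. So $\nu(\tau>j)=r_j$, and $G_n\circ T^n$ is $1_{\{\tau\le n\}}$ times a function that is constant on classes and bounded by $\bar\varphi$. In particular $G_n\circ T^n$ is constant on cells, and
$$e_j(G_n\circ T^n)\ll r_j-r_n\qquad(0\le j\le n).$$
For $j\le n/2$, use $p_{n-j}\ll p_n$ and $r_j\ll(j+1)^{1-\beta}$. For $j>n/2$, use $r_j-r_n\ll(n-j)p_n$. Together these give
$$\sum_{j=0}^np_{n-j}(r_j-r_n)\ll p_n\sum_{i=1}^ni^{1-\beta}=\zeta_n.\qquad∎$$

**Proof of Theorem 1, one-sided case.** The measure $\pi_*(\nu|_{\Gamma_i})$ is $f^d$-invariant, has mass $1/d$, and is dominated by $\mu$. Since $f$ is mixing, $f^d$ is ergodic, so this measure equals $\mu/d$. Hence
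$$\text{the mean of }v\text{ over each class is }\mu(v).\tag{6}$$
Also $\|v\|_{\rm Lip}\le\|v\|_{\mathcal H}$. Put $u=v-\mu(v)\,G_n\circ T^n$. By invariance of $\nu$,
$$\int v\cdot w\circ T^n=\mu(v)\int G_nw+\int L^nu\cdot w.$$
By Lemma 6(i),
$$\int G_nw=\mu(w)+r_n\,\mu(w)-\int_{\Delta_{\ge n}}w+O(|w|_\infty\zeta_n).\tag{7}$$
By Proposition 5 and Lemma 6(ii), $|L^nu|_1\ll\|v\|_{\mathcal H}\,\gamma_n+|\mu(v)|\,\zeta_n$. The theorem follows. ∎

This completes the proof of [BMT, Theorem 3.1].

## 6. The two-sided case

Normalise so that $\|v\|_{\mathcal H}=\|w\|_{\mathcal H}=1$. Let $E:L^1(\hat Y)\to L^1(Y)$ be conditional expectation, so that $\int Eg\cdot\phi\,dm=\int g\phi\,d\hat m$ for bounded $\phi$ on $Y$. Applied level by level, it gives the conditional expectation from $\hat\Delta$ to $\Delta$, which we also call $E$. Put
$$w_k=E(w\circ\hat T^k).$$

**Lemma 7.** *(i) $|w\circ\hat T^k-w_k|\ll\theta^{\psi_k}$ almost everywhere.*

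*(ii) $Ev$ has a version that vanishes off $\mathcal X$ and satisfies $\|Ev\|_{\rm Lip}\ll1$.*

*Proof.* Fix a level $\ell$. Let $g$ be $v(\cdot,\ell)$ or $w(\cdot,\ell)$, extended by zero to $\hat Y$. By (1),
$$g\circ\hat F^j\text{ varies by }O(\theta^j)\text{ on each }(2j+1)\text{-cylinder}.\tag{8}$$

(i) Suppose that $\psi_k(y,\ell_0)=j$, so that $\hat T^k(y,\ell_0)=(\hat F^jy,\ell)$ for some $\ell$. Both $j$ and $\ell$ stay the same as $y$ ranges over its $(j+1)$-cylinder. So $\{\psi_k=j\}$ is a union of sets $Z\times\{\ell_0\}$, with $Z$ a $(2j+1)$-cylinder. On each of them, $w\circ\hat T^k$ takes values in an interval of length $O(\theta^j)$, by (8). Its conditional expectation takes values in the same interval.

(ii) Let $R$ be the transfer operator of $F$. Testing against bounded functions and using invariance of $\hat m$ gives $Eg=R^jE(g\circ\hat F^j)$.

By (8), there is a function $g_j$, constant on $(2j+1)$-cylinders, with $|g_j|\le1$ and $|g\circ\hat F^j-g_j|\ll\theta^j$. Hence $|Eg-R^jg_j|\ll\theta^j$ almost everywhere.

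If $s(y,y')>j$, then $g_j$ agrees at corresponding $F^j$-preimages of $y$ and $y'$. So (4), in the case $\varphi\equiv1$, gives $|R^jg_j(y)-R^jg_j(y')|\ll\theta^j$. Taking $j=s(y,y')-1$, we find
$$|Eg(y)-Eg(y')|\ll\theta^{s(y,y')}$$
for $y,y'$ in the same element of $\alpha$, outside a fixed null set. Sets of full measure are dense, so we may extend by continuity. On cells where $v$ vanishes, so does this version of $Ev$. ∎

**Lemma 8.** *For all $k\ge0$, $\int_{\Delta_0}\theta^{\psi_k}\ll p_k$ and $\int_{\mathcal X}\theta^{\psi_k}\ll\gamma_k$.*

*Proof.* We may assume $k\ge1$. If $\psi_k(y,0)=j$, then one of $\varphi(y),\dots,\varphi(F^jy)$ exceeds $k/(j+1)$. By invariance of $m$,
$$\int_{\Delta_0}\theta^{\psi_k}\ll\sum_{j\ge0}\theta^j(j+1)^{1+\beta}k^{-\beta}\ll p_k.$$
The set $\{\tau=i\}$ is a union of cells, has measure $q_{i-1}$, and is mapped into $\Delta_0$ by $T^i$. So $L^i1_{\{\tau=i\}}\ll p_i1_{\Delta_0}$, by (2) and (3). Splitting according to the value of $\tau$ gives
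$$\int_{\mathcal X}\theta^{\psi_k}\le\sigma_k+\sum_{i=1}^k\int L^i1_{\{\tau=i\}}\cdot\theta^{\psi_{k-i}}\ll\sigma_k+(p*p)_k\ll\gamma_k.\qquad∎$$

**Proof of Theorem 1, two-sided case.** Statements (6) and (7) hold on $\hat\Delta$ with the same proofs. In particular $\Pi Ev=\mu(v)$. By Lemma 7(ii), Lemma 6(ii) applies to
$$u=Ev-\mu(v)\,G_n\circ T^n.$$
By the definition of $E$ and invariance of $\hat\nu$,
$$\int v\cdot w\circ\hat T^n=\mu(v)\int G_nw+\int v\,(w\circ\hat T^n-w_n)+\int u\,w_n.$$
The first term is given by (7). The second is $O(\gamma_n)$, by Lemmas 7(i) and 8. By Lemma 6(ii), it now suffices to prove that $|\int u\,w_n|\ll(p*e(u))_n$.

Put $z_k=w_k-w_{k-1}\circ T$. Telescoping gives
$$\int u\,w_n=\int L^nu\cdot w_0+\sum_{k=1}^n\int L^{n-k}u\cdot z_k.$$
Outside $T^{-1}\Delta_0$, the map $\hat T$ only raises the level, so $z_k=0$ there. On $T^{-1}\Delta_0$, apply Lemma 7(i) for $k$ and $k-1$, noting that $\psi_k\ge\psi_{k-1}\circ T$. We obtain
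$$|z_k|\ll(1_{\Delta_0}\theta^{\psi_{k-1}})\circ T.$$
Write $b_j=\|L^ju\|_*$. By (3) and Lemma 8,
$$\Big|\int L^{n-k}u\cdot z_k\Big|\ll\int_{\Delta_0}L|L^{n-k}u|\cdot\theta^{\psi_{k-1}}\ll b_{n-k}\,p_k.$$
Also $|\int L^nu\cdot w_0|\le b_n$. Summing and applying Proposition 5, we conclude that
$$\Big|\int u\,w_n\Big|\ll(p*b)_n\ll(p*p*e(u))_n\ll(p*e(u))_n.\qquad∎$$
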